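\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\D}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\tM}{\widetilde M}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Int}{int}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\claim}[1]{\par\vspace{9pt}\noindent\textbf{Claim #1.}}

\begin{document}

\title{Polynomial decay of the $\pi_2$-systole of positive scalar curvature 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a closed oriented 3-manifold with $\pi_2(M)\ne0$ and scalar curvature at least 1, and let $p$ be the largest order of a finite subgroup of $\pi_1(M)$. We prove that the $\pi_2$-systole of $M$ is at most $C(\epsilon)p^{-1+\epsilon}$. This answers a question of Xu on further topological gaps and confirms a prediction of He and Li. Conversely, every such $M$ carries a metric of scalar curvature at least 1 whose $\pi_2$-systole is at least $cp^{-2}$, and at least $cp^{-3/2}$ if the spherical summands are lens spaces. We show that the exponent $3/2$ is optimal among metrics with a Killing field. The general upper bound uses capillary surfaces to compare a least area sphere in the universal cover with its translates.
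\end{abstract}

\section{Introduction}

\noindent\textbf{1.1. The main results.} All closed 3-manifolds in this paper are connected and oriented. When $\pi_2(M)\ne0$, the \textit{$\pi_2$-systole} $\sys\pi_2(M,g)$ is the infimum of the areas of homotopically nontrivial spheres in $(M,g)$. We study the topological invariant
\[w(M)=\sup_g\Big\{\sys\pi_2(M,g)\cdot\min_MR_g\Big\},\]
where $R_g$ is the scalar curvature. By the work of Schoen--Yau, Gromov--Lawson and Perelman, $M$ admits positive scalar curvature exactly when
\begin{equation}\label{eq:topology}
M=(S^2\times S^1)\#\cdots\#(S^2\times S^1)\#(S^3/\Gamma_1)\#\cdots\#(S^3/\Gamma_l).
\end{equation}
We allow trivial groups $\Gamma_i$, so that we may take $l\geq1$. The number $p(M)=\max_i|\Gamma_i|$ is the largest order of a finite subgroup of $\pi_1(M)$.

Bray, Brendle and Neves \cite{BBN} proved that $w(M)\leq8\pi$. Xu \cite{Xu} lowered this to about $5.44\pi$ unless $M$ is covered by $S^2\times S^1$. He asked whether other topological types produce further gaps, and proposed $L(p,q)\#L(p,q)$ as a candidate. He and Li \cite{HL} predicted that $w(M)\to0$ as $p(M)\to\infty$. In support of this, they proved a bound $O(1/|\log\alpha|)$ for the relative systole of capillary prisms of angle $\alpha$ that satisfy a connectedness hypothesis. Their prisms with $\alpha=\pi/p$ are building blocks for symmetric metrics on a punctured $L(p,q)$.

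Our main theorem establishes the prediction for all metrics, with a polynomial rate.

\begin{theorem}\label{thm:main}
For every $\theta\in(0,1)$ there is a constant $C(\theta)$ with the following property. If $M$ is as in \eqref{eq:topology} and $\pi_2(M)\ne0$, then every metric $g$ on $M$ satisfies
\[\sys\pi_2(M,g)\cdot\min_MR_g\leq C(\theta)\,p(M)^{-\theta}.\]
\end{theorem}

In the other direction, He and Li obtained lower bounds of order $p(M)^{-2}$ when all the $\Gamma_i$ are cyclic, and asked for a construction covering the other space forms. The next theorem gives one, and improves the exponent for lens spaces. Set
\[e(\Gamma)=\begin{cases}3/2&\text{if $\Gamma$ is cyclic},\\ \sqrt3&\text{if $S^3/\Gamma$ is a prism manifold with $\Gamma$ noncyclic},\\ 2&\text{otherwise.}\end{cases}\]

\begin{theorem}\label{thm:lower}
There is a universal constant $c>0$ such that every $M$ as in \eqref{eq:topology} with $\pi_2(M)\ne0$ has a metric $g$ with
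\[\sys\pi_2(M,g)\cdot\min_MR_g\geq c\,\min_i|\Gamma_i|^{-e(\Gamma_i)}.\]
If all the $\Gamma_i$ are cyclic, then $g$ can be chosen to have a nonzero Killing field.
\end{theorem}

Hence $w(M)$ lies between two negative powers of $p(M)$, whatever the number of summands. In particular $w$ takes infinitely many values, and the manifolds with $w(M)\geq\epsilon>0$ are built from a finite list of prime factors. In the presence of a continuous symmetry we determine the exact order of decay.

\begin{theorem}\label{thm:Killing}
There is a universal constant $C$ such that, if $M$ is as in Theorem \ref{thm:main} and $g$ has a nonzero Killing field, then
\[\sys\pi_2(M,g)\cdot\min_MR_g\leq C\,p(M)^{-3/2}.\]
\end{theorem}

By Theorem \ref{thm:lower}, this is sharp up to the value of $C$ for every connected sum of lens spaces and copies of $S^2\times S^1$ with $\pi_2\neq0$.

Theorem \ref{thm:main} is deduced from the following local statement, which uses only the sign of the scalar curvature. A \textit{punctured sphere} means $S^3$ with finitely many disjoint open balls removed.

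\begin{theorem}\label{thm:local}
Let $X$ be a punctured sphere with positive scalar curvature and strictly mean convex boundary. Suppose that a cyclic group $\Gamma$ of order $p$ acts freely on $X$ by orientation-preserving isometries, and let $\cO$ be an orbit of boundary components. Suppose that every embedded sphere that is nonzero in $H_2(X,\ZZ)$ has area at least $A$. Then for each $\theta\in(0,1)$, a closed surface that separates $k\leq p/2$ members of $\cO$ from the remaining ones has area at least $c(\theta)k^\theta A$, where $c(\theta)>0$.
\end{theorem}

\vspace{6pt}
\noindent\textbf{1.2. Proof by capillary surfaces.} A summand $S^3/\Gamma$ gives a punctured sphere $X$ with at least $|\Gamma|$ boundary components in the universal cover of $M$. Min-max theory, used as in Liokumovich--Maximo \cite{LM}, provides a surface of bounded area with at least a third of $\cO$ on each side. So Theorem \ref{thm:main} follows once we know that enclosing many boundary components is expensive. The difficulty is that a small minimal sphere might enclose many of them. Such a sphere crosses its own translates, so it cannot be removed by cutting $M$ along embedded minimal surfaces. We exclude it in three steps.

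1. We choose a sphere $\Sigma$ that minimizes area divided by a concave function of the number $k$ of enclosed members of $\cO$. If $|\Sigma|\ll kA$, then a counting argument gives a translate of $\Sigma$ that differs from it by only $\delta\ll k$ members.

2. The two spheres cross at a small angle, but only in an averaged sense. We replace the translate by a capillary surface that meets $\Sigma$ at a \textit{constant} angle of order $\delta/k$. This is possible because the union of the two enclosed regions is minimizing up to a second difference of the concave function.

3. Under positive scalar curvature, the contents of such a thin wedge can be split between its two faces by disks and spheres of small total area. This contradicts the choice of $\Sigma$.

The idea of approaching the problem through capillary surfaces in a thin wedge is due to He and Li \cite{HL}. Step 3 combines the Gauss--Bonnet argument of Li \cite{Li} with the observation of Concus and Finn \cite{CF} that a liquid fills a sufficiently sharp corner. Comparing an extremal set with its translates is a standard device in the isoperimetry of Cayley graphs \cite{Ham}.

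For cyclic groups, the metrics in Theorem \ref{thm:lower} are modeled on a Kasner end of the periodic black holes of Myers and Korotkin--Nicolai \cite{Myers,KN}. They contain $r^{-4/3}$ necks of radius $r$ along a circle. The same exponent appears in Ozuch's Einstein metrics \cite{Oz}, whose collapsed limit has a boundary of dimension $4/3$. The proof of Theorem \ref{thm:Killing} uses an estimate near the axis in the spirit of Brill \cite{Brill}, and a monotone quantity related to that of Brendle and Hung \cite{BH}.

\vspace{9pt}
\noindent\textbf{1.3. Further questions.} We do not determine the exact exponent for metrics without symmetry. For Xu's example our results give
\[c\,p^{-3/2}\leq w\big(L(p,q)\#L(p,q)\big)\leq C(\epsilon)\,p^{-1+\epsilon}.\]
Theorem \ref{thm:Killing} suggests that the lower bound has the correct order. We also do not know whether the exponents $\sqrt3$ and $2$ in Theorem \ref{thm:lower} are optimal.

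\section{Preliminaries}

We write $|Z|$ for the area of a surface or the mass of a current. A metric is \textit{bumpy} if no closed immersed minimal surface has a nontrivial Jacobi field. Such metrics are dense \cite{White}, and the property passes to covering spaces.

\begin{theorem}\label{thm:minimal}
Let $U$ be a compact oriented 3-manifold with $R\geq1$.

(1) A closed connected two-sided stable minimal surface in $U$ is a sphere of area at most $8\pi$. One of index one has area at most $32\pi$.

(2) If the metric is bumpy and $\p U$ consists of stable minimal surfaces, then the interior of $U$ contains a closed embedded minimal surface of index at most one.
\end{theorem}

For (1) see \cite[Appendix]{MN}. Item (2) is the local min-max theorem of \cite[Appendix]{Song}; see also \cite{KLS}. The following consequence is proved by the method of \cite{LM}.

\begin{cor}\label{cor:cut}
Let $X_0$ be a punctured sphere with a bumpy metric, $R\geq1$, and stable minimal boundary. Let $\cO$ be a set of $p\geq3$ boundary components. Then there is a closed surface of area at most $64\pi$ that separates between $p/3$ and $2p/3$ members of $\cO$ from the others.
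\end{cor}

\begin{proof}
Cut $X_0$ along a maximal disjoint family of stable minimal spheres. The family is finite by the area bound, curvature estimates and bumpiness. The pieces form a tree. Hence there is a piece $U$ such that each component of $\p U$ cuts off at most $p/2$ members of $\cO$.

By Theorem \ref{thm:minimal}, the interior of $U$ contains a connected minimal surface $T$ with $|T|\leq32\pi$. It is unstable by maximality, and it divides $U$ into two parts $U_1,U_2$. Minimize area in $U_i$ in the homology class of $T$. Every component of the minimizer is stable, so it is a component of $\p U$. The components of $\p U\cap U_i$ are independent in $H_2(U_i)$ and their sum is $[T]$. Therefore the minimizer is $\p U\cap U_i$, and $|\p U|\leq2|T|\leq64\pi$.

If one component of $\p U$ cuts off at least $p/3$ members, we take it. Otherwise we add components until their total first reaches $p/3$.
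\end{proof}

We next record the facts on capillary surfaces that we need.

\begin{theorem}\label{thm:capillary}
Let $Q$ be a compact oriented 3-manifold, possibly with edges. Suppose that $F\subset Q$ minimizes
\[|\p F\cap\Int Q|-\int_{\p F\cap\p Q}\mu\]
under perturbations near $W=\overline{\p F\cap\Int Q}$. Assume that near $W$ the boundary $\p Q$ is smooth and minimal, and $\mu\in(-1,1)$ is locally constant.

(1) $W$ is a smooth embedded minimal surface. It meets $\p Q$ along $\p W$ at the angle $\arccos\mu$, measured inside $F$.

(2) If $R>0$, then every component of $W$ is a sphere or a disk.
\end{theorem}

Item (1) is due to Taylor \cite{Taylor}; see also \cite{DM}. For (2), apply the second variation formula to a constant function on a component $W'$. Together with the Gauss equation and the Gauss--Bonnet formula, it gives $\frac12\int_{W'}(R+|\mathrm{II}|^2)\leq2\pi\chi(W')$; see \cite{Li}.

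\begin{lemma}\label{lem:wedge}
Let $Q$ be a compact domain in an oriented 3-manifold with $R>0$, and let $\p Q=\p_-Q\cup\p_+Q\cup\p_0Q$. Suppose that $\p_\pm Q$ are smooth minimal surfaces meeting exactly along their common boundary, at an interior angle $\alpha\in(0,\pi/6)$. Suppose that $\p_0Q$ is closed, strictly mean convex, and disjoint from $\p_\pm Q$.

Then there is a compact domain $Q'\subset Q$ that contains a neighborhood of $\p_0Q$ and avoids the edge $\p_-Q\cap\p_+Q$, such that $W=\overline{\p Q'\cap\Int Q}$ is a disjoint union of disks and spheres with
\[|W|\leq3\alpha\,|\p_-Q|.\]
\end{lemma}

\begin{proof}
Let $\mu=\sin3\alpha$, and consider
\[\cE(F)=|\p F\cap\Int Q|-\mu\,|\p F\cap\p_-Q|\]
on sets of finite perimeter that avoid a neighborhood of $\p_0Q$. By strict mean convexity, removing a fixed thin collar of $\p_0Q$ from $F$ does not increase $\cE$.

We show that adding a neighborhood of the edge does not increase $\cE$ either. In each plane normal to the edge, measure angles from $\p_-Q$ towards $\p_+Q$, and let $Z$ be the unit vector at angle $2\alpha$. Choose a surface through the edge with normal $Z$ along it. After bending the surface, its signed distance function $\rho$ satisfies $\Delta\rho<0$ along the edge. The outer normals $n_\pm$ of $\p_\pm Q$ satisfy
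\[Z\cdot n_+=\sin\alpha>0,\qquad Z\cdot n_-=-\sin2\alpha>-\mu.\]
Near the edge, $\rho$ is comparable on $Q$ to the distance from the edge. So for small $\epsilon$ the inequality $\rho<\epsilon$ defines a neighborhood $N$ of the edge in $Q$, on which $\Delta\rho<0$, $\D\rho\cdot n_+>0$ and $\D\rho\cdot n_->-\mu$. The divergence theorem on $G=N\setminus F$ gives
\[\cE(F\cup N)-\cE(F)\leq|\p G\cap\{\rho=\epsilon\}|-\mu|\p G\cap\p_-Q|-|\p F\cap\Int N|\leq\int_G\Delta\rho\leq0.\]

The direct method now yields a minimizer $F$ that contains $N$ and avoids the collar. Theorem \ref{thm:capillary} applies to it. Since $\cE(F)\leq\cE(\emptyset)=0$, the domain $Q'=\overline{Q\setminus F}$ has the required properties.
\end{proof}

Finally, we need the Fiala--Hartman theory of distance circles \cite{Hartman}, \cite[Chapter 4]{SST}.

\begin{theorem}\label{thm:Fiala}
Consider a smooth metric on $\RR^2$ with curvature $K\geq0$, such that the closed balls of radius $m<\ell$ about a point $o$ are compact. For almost every $m\in(0,\ell)$, called regular, the distance circle of radius $m$ is a finite disjoint union of piecewise smooth simple closed curves. Let $\sigma_m$ be the outermost one and $D_m$ the disk that it bounds. For regular $m<m'$, the lengths satisfy
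\[|\sigma_m|\leq2\pi m,\qquad |\sigma_{m'}|\leq|\sigma_m|+(m'-m)\Big(2\pi-\int_{D_m}K\Big).\]
\end{theorem}

\section{Proof of the main theorems}

In this section $c$ and $C$ denote positive universal constants that may change from line to line. A finite group $\Gamma\subset SO(4)$ acting freely on $S^3$ is conjugate in $O(4)$ to a subgroup of $U(2)$; see \cite[\S4]{Scott}. According to its image in $PU(2)=SO(3)$, there are three cases up to conjugation:

(1) $\Gamma$ is cyclic and consists of diagonal matrices.

(2) $\Gamma$ is noncyclic and consists of diagonal and antidiagonal matrices. These are the prism groups.

(3) The image of $\Gamma$ is tetrahedral, octahedral or icosahedral.

\noindent In each case the diagonal elements form a cyclic subgroup of index at most 60.

\begin{proof}[Proof of Theorem \ref{thm:local}]
An orientation-preserving diffeomorphism of $S^2$ has a fixed point, so $\Gamma$ acts freely on $\cO$. A \textit{region} is a set $B\subset X$ of finite perimeter such that each component of $\p X$ has a neighborhood contained in $B$ or disjoint from $B$. We write $\p B$ for its boundary in $\Int X$, and $I(B)\subset\cO$ for the set of members that it contains. By strict mean convexity, in all the minimization problems below we may keep the competing surfaces out of a fixed collar of $\p X$.

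The group $H_2(X,\ZZ)$ is generated by the boundary components, with the single relation that their sum vanishes. Adding the coefficients of the members of $\cO$ therefore defines a homomorphism $n:H_2(X,\ZZ)\to\ZZ/p$. We choose its sign so that $n(\p B)=\#I(B)$.

Let $\varphi(t)=(t(p-t))^\theta$ for $t\in[0,p]$, extended periodically. The function $t(p-t)$ is a concave increasing function of the distance to $0$ in $\RR/p\ZZ$, so it is subadditive. Hence $\varphi(s+t)\leq\varphi(s)+\varphi(t)$, with strict inequality when $s$ and $t$ are both nonzero modulo $p$. Set
\[\lambda=\min\Big\{\frac{|Z|}{\varphi(n(Z))}:\ Z\text{ is an integral 2-cycle in $X$ with }n(Z)\ne0\Big\}.\]
The minimum is attained, since $n$ takes finitely many values. A minimizer has least area in its homology class, so it is a sum of smooth stable surfaces. By strict subadditivity it is connected and has multiplicity one. It is therefore a sphere, and it separates $X$.

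Among the regions $B$ with $1\leq\#I(B)\leq p/2$ whose boundary attains $\lambda$, choose one of least volume. Put
\[\Sigma=\p B,\qquad E=|\Sigma|,\qquad I=I(B),\qquad k_0=\#I,\qquad \delta_\gamma=\#(\gamma I\setminus I).\]
We will use the inequality
\begin{equation}\label{eq:submodular}
|\p(B\cup\gamma B)|+|\p(B\cap\gamma B)|\leq2E.
\end{equation}

\claim1 $\delta_\gamma\geq1$ for every $\gamma\ne1$.

\begin{proof}
If $\gamma I=I$, then both terms on the left of \eqref{eq:submodular} are at least $E$, so both equal $E$. By the choice of $B$ we get $B\cap\gamma B=B$, and hence $\gamma B=B$. Then $\gamma$ preserves the oriented sphere $\Sigma$ and has a fixed point.
\end{proof}

\claim2 $\delta_\gamma\geq c(\theta)k_0$ for every $\gamma\ne1$.

\begin{proof}
Write $\delta=\delta_\gamma$ and $x=\delta/k_0>0$. We may assume that $x$ is smaller than a universal constant. Let $P=p/k_0\geq2$, and define
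\[d(y)=\frac{y(P-y)}{P-1}\quad(0\leq y\leq P),\qquad\psi=d^\theta,\]
both extended with period $P$. These functions are even and subadditive, and $d(1)=1$. The first two derivatives of $\psi$ are universally bounded on $[\frac12,\frac32]$. By the definition of $\lambda$, every integral cycle $Z$ satisfies
\begin{equation}\label{eq:cycle}
|Z|\geq E\,\psi\big(n(Z)/k_0\big).
\end{equation}
Applying this to $\p(B\cap\gamma B)$ and using \eqref{eq:submodular}, we obtain
\begin{equation}\label{eq:union}
|\p(B\cup\gamma B)|\leq2E-E\psi(1-x)\leq E\psi(1+x)+C_0x^2E
\end{equation}
with $C_0$ universal.

The cycle $\p(B\cup\gamma B)$ lies in $\Sigma\cup\gamma\Sigma$ and has area at least $E\psi(1+x)\geq2E/3$. After replacing $\gamma$ by $\gamma^{-1}$ if necessary, which does not change $\delta$, its part in $\Sigma$ has area at least $E/3$. Thus $Q_0=\gamma B\setminus B$ satisfies $|\p Q_0\cap\Sigma|\leq2E/3$.

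Define a small angle $\alpha$ by $1-\cos\alpha=12C_0x^2$. Among the regions $Q\subset X\setminus B$ that contain the same components of $\p X$ as $Q_0$, minimize
\[|\p(B\cup Q)|+(1-\cos\alpha)|\p Q\cap\Sigma|\ =\ E+|\p Q\setminus\Sigma|-\cos\alpha\,|\p Q\cap\Sigma|.\]
Let $Q$ be a minimizer. By \eqref{eq:cycle} we have $|\p(B\cup Q)|\geq E\psi(1+x)$. Comparing $Q$ with $Q_0$ and using \eqref{eq:union}, we find
\begin{equation}\label{eq:drop}
|\p Q\cap\Sigma|\leq\frac{2E}3+\frac E{12}=\frac{3E}4,\qquad|\p(B\cup Q)|\leq(1+Cx)E.
\end{equation}

By Theorem \ref{thm:capillary}, the closure of $Q$ satisfies the hypotheses of Lemma \ref{lem:wedge}, with
\[\p_-Q=\p Q\cap\Sigma,\qquad\p_+Q=\overline{\p Q\setminus\Sigma},\qquad\p_0Q=Q\cap\p X.\]
Let $Q'$ and $W$ be given by that lemma. Then $|W|\leq CxE$ and $n(\p Q')=\delta$.

Each component of $W$ has at most one boundary circle, so it meets at most one of the faces $\p_\pm Q$. Since $Q'$ avoids the edge, $\p Q'$ is a sum of two cycles $S_-+S_+$. Here $S_\pm$ consists of $Q'\cap\p_\pm Q$ and the disks attached to it, and the spheres are included in $S_-$.

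On $Q'\cap\p_-Q$ the orientations of $S_-$ and $\Sigma$ are opposite. On $Q'\cap\p_+Q$ those of $S_+$ and $\p(B\cup Q)$ agree. Cancelling these parts gives
\begin{align*}
|S_-|+|\Sigma+S_-|&\leq E+2|W|,\\
|S_+|+|\p(B\cup Q)-S_+|&\leq|\p(B\cup Q)|+2|W|.
\end{align*}
Moreover $|S_-|\leq|\p_-Q|+|W|$. Let $y=n(S_-)/k_0\in\RR/P\ZZ$. By \eqref{eq:cycle} and \eqref{eq:drop}, these three inequalities imply
\begin{align}
\psi(y)+\psi(1+y)&\leq1+Cx,\label{eq:a}\\
\psi(x-y)+\psi(1+y)&\leq1+Cx,\label{eq:b}\\
\psi(y)&\leq\tfrac34+Cx\leq\tfrac45.\label{eq:c}
\end{align}

Put $a=d(y)$. Then $a\leq4/5$ by \eqref{eq:c}. Subadditivity gives $d(1+y)\geq1-a$, and hence $\psi(1+y)\geq1-a$. So \eqref{eq:a} yields
\[\big(1-(4/5)^{1-\theta}\big)a^\theta\leq a^\theta-a\leq Cx,\]
that is, $\psi(y)\leq C(\theta)x$. Next, \eqref{eq:b} yields $\psi(x-y)\leq a+Cx\leq C(\theta)x$. Therefore
\[x^\theta\leq\psi(x)\leq\psi(y)+\psi(x-y)\leq C(\theta)x,\]
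and $x\geq c(\theta)$.
\end{proof}

\claim3 If $\delta=\min_{\gamma\ne1}\delta_\gamma$, then $\delta A\leq E$.

\begin{proof}
For two points $z,z'$ outside the translates of $\Sigma$, let $N(z,z')$ be the number of $\gamma\in\Gamma$ such that $\gamma\Sigma$ separates them. This is a pseudometric, and it treats each boundary component as a point. Since $\Gamma$ is abelian, $N(o,\gamma o)=2\delta_\gamma\geq2\delta$ for $o\in\cO$ and $\gamma\ne1$.

Consider the integer-valued functions $f_o=\max\{\delta-N(o,\cdot),0\}$ for $o\in\cO$. At each point at most one of them is nonzero, and the triangle inequality gives
\[\sum_{o\in\cO}|f_o(z)-f_o(z')|\leq N(z,z').\]
So the total variations of the $f_o$ add up to at most $\sum_\gamma|\gamma\Sigma|=pE$.

For $j=1,\dots,\delta$, the region $\{f_o\geq j\}$ contains $o$ and no other member of $\cO$. Its boundary is thus nonzero in homology. An area minimizer in that class consists of spheres, one of which is homologically nontrivial, so this boundary has area at least $A$. The coarea formula gives $p\delta A\leq pE$.
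\end{proof}

Claims 2 and 3 give $E\geq c(\theta)k_0A$. Hence
\[\lambda=\frac E{\varphi(k_0)}\geq\frac{c(\theta)k_0A}{(k_0p)^\theta}\geq c(\theta)Ap^{-\theta}.\]
A surface as in the theorem has area at least $\lambda\varphi(k)\geq c(\theta)A(k/2)^\theta$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By perturbing and scaling we may assume that $g$ is bumpy and $\min R=1$. Since $w(M)\leq8\pi$, we may also assume $p(M)\geq180$. Choose a cyclic subgroup $\Gamma\subset\pi_1(M)$ of order $p\geq p(M)/60\geq3$.

By Meeks and Yau \cite{MY}, $\pi_2(M)$ is generated as a $\pi_1(M)$-module by finitely many homotopically nontrivial stable minimal spheres with disjoint images, each of which is embedded or doubly covers an embedded $\RP^2$. Their lifts cut the universal cover $\tM$ into simply connected pieces that form a tree. Since the spheres generate $\pi_2$ and $M$ has no aspherical summand, each piece is a compact punctured sphere.

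The finite group $\Gamma$ preserves a vertex or an edge of the tree. It cannot act freely on a 2-sphere, so it preserves a piece $X_0$. The boundary of $X_0$ is strictly stable. Pushing it slightly outwards along first eigenfunctions gives a $\Gamma$-invariant punctured sphere $X\supset X_0$ with strictly mean convex boundary.

Each component of $\tM\setminus X$ is noncompact, because its boundary sphere is nonzero in $\pi_2(\tM)=H_2(\tM,\ZZ)$. An embedded sphere that is nonzero in $H_2(X,\ZZ)$ therefore has noncompact sets on both of its sides in $\tM$, and is homotopically nontrivial. So Theorem \ref{thm:local} applies with $A=\sys\pi_2(M,g)$ and any orbit $\cO$. Applying it to the surface of Corollary \ref{cor:cut}, we obtain
\[c(\theta)\,(p/3)^\theta\sys\pi_2(M,g)\leq64\pi.\qedhere\]
\end{proof}

We turn to the lower bounds. A metric has \textit{bounded geometry at scale $r$} if, after lengths are divided by $r$, its injectivity radius is at least $c$ and its curvature and each derivative of the curvature are universally bounded.

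\begin{proof}[Proof of Theorem \ref{thm:lower}]
We first treat one summand.

\claim4 Let $\Gamma\subset U(2)$ act freely on $S^3$, and let $p=|\Gamma|$. For some $r\leq1/2$ comparable to $p^{-e(\Gamma)/2}$, there are a $\Gamma$-invariant metric on $S^3$ and a point $z$ such that:

(i) $R\geq c$, and the geometry is bounded at scale $r$;

(ii) $R\geq cr^{-2}$ on the ball $B(z,cr)$, and the translates of this ball are disjoint.

\noindent If $\Gamma$ is cyclic, then there is an isometric circle action that commutes with $\Gamma$ and fixes $z$.

\begin{proof}
In cases (1) and (2), write the points of $S^3$ as $(e^{i\phi_1}\cos s,e^{i\phi_2}\sin s)$ with $s\in[0,\frac\pi2]$. Let $r=\frac12p^{-e(\Gamma)/2}$ and
\[u=\sin^2s+r^2\cos^2s,\qquad\tilde u=\cos^2s+r^2\sin^2s.\]
Consider the metric $ds^2+a^2d\phi_1^2+b^2d\phi_2^2$, where
\[a=u^{-\alpha}(\tilde u/r^2)^{-\tilde\beta}\cos s,\qquad b=(u/r^2)^{-\beta}\,\tilde u^{-\tilde\alpha}\sin s.\]
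It is smooth on $S^3$, since $b'(0)=-a'(\frac\pi2)=1$ and $a,b$ have the correct parity at both ends. We take
\begin{align*}
&\alpha=\beta=\tfrac16,\quad\tilde\alpha=\tilde\beta=0&&\text{in case (1)},\\
&\alpha=\tilde\alpha=\tfrac{\sqrt3-1}6,\quad\beta=\tilde\beta=\tfrac{2-\sqrt3}6&&\text{in case (2)}.
\end{align*}
The metric is invariant under diagonal matrices, and in case (2) also under antidiagonal ones. In both cases $\alpha^2+\alpha\beta+\beta^2=\beta/2$.

Let $f=u'/u\geq0$ and $\tilde f=\tilde u'/\tilde u\leq0$. Expanding $R/2=-a''/a-b''/b-a'b'/(ab)$ gives
\[\frac R2=3+G+\tilde G-(2\alpha\tilde\beta+2\beta\tilde\alpha+\alpha\tilde\alpha+\beta\tilde\beta)f\tilde f\ \geq\ 3+G+\tilde G.\]
Here
\[G=(\alpha+\beta)f'-(2\alpha+\beta)f\tan s+(\alpha+2\beta)f\cot s-(\alpha^2+\alpha\beta+\beta^2)f^2,\]
and $\tilde G$ is the same expression with parameters $\tilde\alpha,\tilde\beta$, evaluated at $\frac\pi2-s$. We have $f\tan s=2(1-r^2/u)$, $f\cot s=2(1-u)/u$ and $f'=f\cot s-f\tan s-f^2$. Hence
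\[G=2(2\alpha+3\beta)\frac{(1-u)r^2}{u^2}-2(3\alpha+2\beta)\Big(1-\frac{r^2}u\Big).\]
The number $3-2(3\alpha+2\beta)-2(3\tilde\alpha+2\tilde\beta)$ equals $\frac43$ in case (1) and $\frac{7-2\sqrt3}3>1$ in case (2). So $R\geq2$ everywhere, and $R\geq cr^{-2}$ on $\{s\leq r\}$.

On $\{s\leq2r\}$ the rescaled metrics are uniformly smooth. On $\{r\leq s\leq\frac\pi3\}$ the $j$-th derivatives of $\log a$ and $\log b$ are $O(s^{-j})$, and $a,b\geq cr$. The other end is symmetric in case (2). In case (1), the function $a$ and the function $r^{-1/3}b$ are uniformly smooth there. This proves (i).

Finally, $a(0)/r$ equals $r^{-4/3}$ in case (1) and $r^{-2/\sqrt3}$ in case (2). So the circle $\{s=0\}$ has length at least $2\pi pr$. Its stabilizer in $\Gamma$ rotates it freely, and $a$ is comparable to $a(0)$ on $\{s\leq r\}$. Thus (ii) holds for any point $z$ of this circle. The rotations in $\phi_2$ fix $z$.

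In case (3), let $\bar\Gamma\subset SO(3)$ be the image of $\Gamma$, which is one of three groups. Fix a free $\bar\Gamma$-orbit in the round $S^2$. Near each of its points, write the metric as $ds^2+b^2d\phi^2$. Redefine $b$ by solving $b''+Kb=0$ inwards, where $K$ drops from $1$ to a constant slightly less than $1$. Then $b^2+b'^2$ decreases inwards, so $b$ reaches zero with slope slightly less than 1, and we obtain a cone point.

Let $r=c/p$. Near the cone point add to $K$ a bump of width $r$ and height comparable to $r^{-2}$, constant near the tip, with the height chosen to make the final slope 1. This gives a smooth $\bar\Gamma$-invariant metric $h$ on $S^2$ with bounded geometry at scale $r$. It has $K\geq\frac12$ everywhere, and $K\geq cr^{-2}$ within distance $cr$ of the tips.

Let $\pi:S^3\to S^2$ be the Hopf map. Fix a connection form $\eta$ that is invariant under the preimage of $\bar\Gamma$ in $U(2)$ and flat over the modified disks. The metric $\pi^*h+t^2\eta^2$ has scalar curvature $2K-O(t^2)$, uniformly in $r$. Fix a small $t>0$, and let $z$ lie over a tip. The fiber through $z$ has length $2\pi t$ and contains at most $p$ equally spaced points of $\Gamma z$. Hence (i) and (ii) hold.
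\end{proof}

Apply Claim 4 to each $\Gamma_i$, obtaining scales $r_i$. After rescaling, the balls in (ii) belong to a compact family of metrics with positive scalar curvature. The Gromov--Lawson construction \cite{GL} can therefore be carried out in them with uniform constants. It gives $S^3/\Gamma_i$ a round cylindrical end of radius $cr_i$, keeps $R\geq c$, and keeps the geometry of the universal cover bounded at scale $r_i$.

Let $\rho$ be the smallest of these radii. Narrow each end to radius $\rho$ using a metric $dt^2+f(t)^2g_{S^2}$ in which $f$ varies slowly at its own scale. Fix a metric of positive scalar curvature on the three-holed sphere with round cylindrical ends, and scale it so that the ends have radius $\rho$. Join the summands through copies of this piece, along a graph whose first Betti number is the number of $S^2\times S^1$ summands.

The result is a metric on $M$ with $R\geq c$, whose universal cover has bounded geometry at scale $\rho$. The systole is attained by a minimal sphere \cite{MY}. The monotonicity formula, applied to a lift, shows that its area is at least $c\rho^2\geq c\min_i|\Gamma_i|^{-e(\Gamma_i)}$.

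The Gromov--Lawson construction preserves rotations that fix the center of the surgery. We may build the three-holed sphere from three points on a great circle of the round $S^3$. So if all the $\Gamma_i$ are cyclic, every piece has a circle action, and the pieces can be glued equivariantly. Both orientations of each gluing are available, since a rotation of $S^2$ commutes with the reflection in its equator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Killing}]
We may assume that $\min R=2$ and $p=p(M)\geq30$. Let $A=\sys\pi_2(M,g)$. The isometry group contains a circle, acting effectively. This action has fixed points, since the only oriented Seifert manifolds with $\pi_2\ne0$ are $S^2\times S^1$ and $\RP^3\#\RP^3$. So it lifts to a circle action on $\tM$ that commutes with the deck transformations.

The quotient $S=\tM/S^1$ is an oriented 2-orbifold whose boundary is the fixed set. Its orbifold fundamental group is trivial and its boundary is nonempty. Hence it has no cone points and $\Int S\cong\RR^2$. Since $\tM$ is noncompact, the components of $\p S$ are lines.

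A subgroup $\Gamma\subset\pi_1(M)$ of order $p$ acts on $S$ by orientation-preserving isometries, and freely on $\p S$. By uniformization, it is a cyclic group of rotations about a point $o\in\Int S$.

Let $g_S$ be the quotient metric and $2\pi b$ the length of the orbits. We have $R\leq2K_{g_S}-2\Delta_{g_S}b/b$. From now on we give $\Int S$ the metric $b^2g_S$. With $v=\log b$, its curvature satisfies
\begin{equation}\label{eq:K}
K\geq|\D v|^2+b^{-2}.
\end{equation}
The surface lying over a curve has area $2\pi$ times the length of the curve. Near $\p S$, the function $b$ is asymptotic to the $g_S$-distance from $\p S$. Therefore
\begin{equation}\label{eq:axis}
\operatorname{dist}(\cdot,\p S)=(\tfrac12+o(1))\,b^2\quad\text{near }\p S,
\end{equation}
uniformly, because $M$ is compact.

Let $\ell=\operatorname{dist}(o,\p S)$. The closed balls of radius $m<\ell$ about $o$ are compact. There is a unit speed minimizing geodesic $\xi:[0,\ell)\to\Int S$ from $o$ with $\operatorname{dist}(\xi(m),\p S)=\ell-m$. For regular $m$, the curve $\sigma_m$ of Theorem \ref{thm:Fiala} is $\Gamma$-invariant and passes through $\xi(m)$. Put $L(m)=|\sigma_m|/p$.

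\claim5 $A\leq2\pi\big(L(m)+2(\ell-m)\big)$ for every regular $m$.

\begin{proof}
An arc of $\sigma_m$ of length $L(m)$ joins $\xi(m)$ to $\gamma\xi(m)$ for some $\gamma\ne1$. Extend it to $\p S$ by an almost shortest path from $\xi(m)$ and by the $\gamma$-translate of that path. A homeomorphism of finite order of a line has a fixed point, so the two endpoints lie on different components of $\p S$.

The sphere over this curve therefore meets one properly embedded line of fixed points exactly once, transversally. It is nonzero in $H_2(\tM,\ZZ)$, and its area is at least $A$.
\end{proof}

Let $y_*=\sup\{\ell-m:\ m\text{ is regular and }L(m)\geq\ell-m\}$. Claim 5 and Theorem \ref{thm:Fiala} give
\[0<y_*\leq2\pi\ell/p<\ell/4,\qquad A\leq6\pi y_*.\]
Choose $y\in(y_*/2,y_*]$ such that $\ell-y$ is regular and $L(\ell-y)\geq y$. It remains to prove that $y\leq Cp^{-3/2}$.

\claim6 There is a regular $m_0\in(\ell-3y,\ell-2y)$ such that $b^2\leq Cy$ on $\sigma_{m_0}$.

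\begin{proof}
Parametrize $\xi$ by $t=\ell-m$. Since $\xi$ is minimizing, \eqref{eq:K} implies
\begin{equation}\label{eq:Hardy}
\int v_t^2f^2\,dt\leq\int f_t^2\,dt
\end{equation}
for every Lipschitz $f$ with compact support in $(0,\ell)$. Write $v=\frac12\log t+\eta$. By \eqref{eq:axis}, $\eta\to\frac12\log2$ as $t\to0$. Substituting $f=\sqrt t\,\zeta$ into \eqref{eq:Hardy} gives
\[\int\eta_t\zeta^2\,dt\leq\int t\zeta_t^2\,dt.\]

Let $\zeta$ equal 1 up to $2y$ and decrease linearly to 0 at $3y$, with a logarithmic cutoff at $t=0$. Integrating by parts and removing the cutoff, we find that a weighted average of $\eta$ over $[2y,3y]$ is at most $C$. Next apply \eqref{eq:Hardy} to a function that is supported in $[y,4y]$ and equals 1 on $[2y,3y]$. This bounds the oscillation of $v$ on $[2y,3y]$ by $C$. Hence $b^2\leq Cy$ on this part of $\xi$.

For regular $m<\ell-2y$ we have $L(m)<\ell-m$. Letting $m'\to\ell$ in Theorem \ref{thm:Fiala}, we get
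\[\int_{D_m}|\D v|^2\leq\int_{D_m}K\leq2\pi+p\leq2p.\]
By the coarea formula there is a regular $m_0\in(\ell-3y,\ell-2y)$ with $\int_{\sigma_{m_0}}|\D v|^2\leq3p/y$. Also $|\sigma_{m_0}|\leq3py$. Since $v$ is $\Gamma$-invariant, its oscillation on $\sigma_{m_0}$ is at most $\frac1p\int_{\sigma_{m_0}}|\D v|\leq3$. The claim follows, because $\xi(m_0)\in\sigma_{m_0}$.
\end{proof}

\claim7 Along any unit speed minimizing geodesic from $o$, let $J$ solve $J''+KJ=0$ with $J(0)=0$ and $J'(0)=1$. Then at interior points
\[J\leq Cb\,\big(1+b|J'|/J\big)^{1/3}.\]

\begin{proof}
A dot denotes $b\frac d{dm}$. Put $a=J/b$, $H=\dot J/J$ and $\tau=\dot a/a=H-\dot v$. By \eqref{eq:K},
\[\dot H=\dot vH-H^2-b^2K\leq-(1+H^2-\tau H+\tau^2).\]
Define
\[q(H)=\frac3{2\sqrt{1+H^2}-H},\qquad F(H)=\exp\Big(-\int_0^Hq\Big).\]
Since $3+qH=2q\sqrt{1+H^2}$, we have
\[b\frac d{dm}\log\frac{a^3}{F(H)}=3\tau+q\dot H\leq-q\big(\tau-\sqrt{1+H^2}\big)^2\leq0.\]

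Now $q=3/H+O(H^{-3})$ as $H\to+\infty$, and $q=1/|H|+O(|H|^{-3})$ as $H\to-\infty$. So $H^3F(H)$ has a positive limit at $+\infty$, and $F(H)\leq C(1+|H|)$ everywhere. As $m\to0$ we have $H\to+\infty$ and $aH=J'\to1$. Thus $a^3/F(H)$ starts from a universal constant, and $a^3\leq C(1+|H|)$.
\end{proof}

Consider a minimizing geodesic from $o$ to a point of $\sigma_{\ell-y}$. At time $m_0$ it lies on $\sigma_{m_0}$. Its Jacobi field $J$ is positive and concave on $(0,\ell-y)$, and $m_0>\ell/4>y$. Hence $|J'(m_0)|\leq J(m_0)/y$ and $J(\ell-y)\leq4J(m_0)$. Claims 6 and 7 give
\[J(\ell-y)\leq Cy^{1/2}\big(1+y^{-1/2}\big)^{1/3}\leq C\big(y^{1/2}+y^{1/3}\big).\]
Integrating over the initial directions of these geodesics, we obtain
\[y\leq L(\ell-y)\leq\frac Cp\big(y^{1/2}+y^{1/3}\big).\]
Therefore $y\leq Cp^{-3/2}$, and $A\leq12\pi y\leq Cp^{-3/2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBN} H. Bray, S. Brendle and A. Neves, \textit{Rigidity of area-minimizing two-spheres in three-manifolds}, Comm. Anal. Geom. 18 (2010).

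\bibitem{BH} S. Brendle and P.-K. Hung, \textit{Systolic inequalities and the Horowitz--Myers conjecture}, arXiv:2406.04283.

\bibitem{Brill} D. Brill, \textit{On the positive definite mass of the Bondi--Weber--Wheeler time-symmetric gravitational waves}, Ann. Physics 7 (1959).

\bibitem{CF} P. Concus and R. Finn, \textit{On the behavior of a capillary surface in a wedge}, Proc. Nat. Acad. Sci. USA 63 (1969).

\bibitem{DM} G. De Philippis and F. Maggi, \textit{Regularity of free boundaries in anisotropic capillarity problems and the validity of Young's law}, Arch. Ration. Mech. Anal. 216 (2015).

\bibitem{GL} M. Gromov and H. B. Lawson, \textit{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. 111 (1980).

\bibitem{Ham} Y. O. Hamidoune, \textit{An isoperimetric method in additive theory}, J. Algebra 179 (1996).

\bibitem{Hartman} P. Hartman, \textit{Geodesic parallel coordinates in the large}, Amer. J. Math. 86 (1964).

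\bibitem{HL} S. He and C. Li, \textit{Capillary prisms, Coxeter gluing, and the $\pi_2$-systole of 3-manifolds with positive scalar curvature}, arXiv:2607.12305.

\bibitem{KLS} D. Ketover, Y. Liokumovich and A. Song, \textit{On the existence of minimal Heegaard surfaces}, arXiv:1911.07161.

\bibitem{KN} D. Korotkin and H. Nicolai, \textit{A periodic analog of the Schwarzschild solution}, arXiv:gr-qc/9403029.

\bibitem{Li} C. Li, \textit{A polyhedron comparison theorem for 3-manifolds with positive scalar curvature}, Invent. Math. 219 (2020).

\bibitem{LM} Y. Liokumovich and D. Maximo, \textit{Waist inequality for 3-manifolds with positive scalar curvature}, in Perspectives in Scalar Curvature, Vol. 2, World Scientific, 2023.

\bibitem{MN} F. C. Marques and A. Neves, \textit{Rigidity of min-max minimal spheres in three-manifolds}, Duke Math. J. 161 (2012).

\bibitem{MY} W. Meeks and S.-T. Yau, \textit{Topology of three-dimensional manifolds and the embedding problems in minimal surface theory}, Ann. of Math. 112 (1980).

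\bibitem{Myers} R. Myers, \textit{Higher-dimensional black holes in compactified space-times}, Phys. Rev. D 35 (1987).

\bibitem{Oz} T. Ozuch, \textit{Positive Einstein metrics on infinitely many four-manifolds}, arXiv:2610.08052.

\bibitem{Scott} P. Scott, \textit{The geometries of 3-manifolds}, Bull. London Math. Soc. 15 (1983).

\bibitem{SST} K. Shiohama, T. Shioya and M. Tanaka, \textit{The Geometry of Total Curvature on Complete Open Surfaces}, Cambridge University Press, 2003.

\bibitem{Song} A. Song, \textit{A dichotomy for minimal hypersurfaces in manifolds thick at infinity}, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023).

\bibitem{Taylor} J. Taylor, \textit{Boundary regularity for solutions to various capillarity and free boundary problems}, Comm. Partial Differential Equations 2 (1977).

\bibitem{White} B. White, \textit{On the bumpy metrics theorem for minimal submanifolds}, Amer. J. Math. 139 (2017).

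\bibitem{Xu} K. Xu, \textit{A topological gap theorem for the $\pi_2$-systole of positive scalar curvature 3-manifolds}, arXiv:2307.01922.

\end{thebibliography}

\end{document}
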